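# Two Misreported Series Determine the Epidemic: Optimal Real-Time Estimation of the Instantaneous Reproduction Number without a Reporting Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-since-infection (TSI) models are fitted to reported cases, in which a change in reporting can look exactly like a change in transmission. Hospital admissions are expected to help, but they have an unknown delay and recording errors of their own. We prove that the two series together suffice. The instantaneous reproduction number $R_t$ and the case ascertainment probability may be nonstationary and may react in any way to past infections and case reports. The hospitalization propensity is unknown, and admissions are recorded with a probability that follows an unknown stationary mixing process. We assume that expected incidence and reporting probabilities are bounded above and away from zero, and that admission does not depend on case reporting. If the generating polynomial of the propensity has no zero on the unit circle, the law of the reported counts determines the law of the true infections and the conditional law of $R_t$. A single real-time estimator is then asymptotically as accurate as the best sliding-window rule chosen with hindsight of the true $R_t$, and it attains the Bayes risk in every stationary model. This is impossible from either series alone, and for every propensity with a zero on the unit circle. For nondegenerate stationary models with exogenous ascertainment, we also estimate the hidden law at the parametric rate.

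*Keywords:* Hospitalization propensity; Nonparametric identification; Renewal equation; Under-reporting; Universal filtering.

## 1. Introduction

The instantaneous reproduction number $R_t$ is the main real-time summary of an epidemic. TSI models estimate it by comparing today's infections with a weighted sum of earlier ones (Fraser, 2007; Cori et al., 2013). Infections are not observed, however. Reported cases depend on testing capacity, the day of the week and public concern, and some of these respond to the epidemic itself.

Existing methods therefore specify the reporting process. EpiNow2 uses a parametric observation model (Abbott et al., 2020). Quick et al. (2021) fit a regression for ascertainment with the help of serological surveys. Goldwasser et al. (2026) take the delay distribution as known and require time-varying ascertainment to be supplied externally. Bracher and Held (2021) show that even a constant reporting probability can be invisible to the first two moments of a case series. Parag et al. (2022) compare the information in different series for given reporting rates and delays.

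Shi, Zhou and Huang (2024) proposed adding hospital admissions to the TSI model through a hospitalization propensity. They aimed to reduce the bias caused by inaccurate incidence data and to estimate the propensity without contact tracing. Their theorems assume exactly reported incidence, and their consistency theorem also assumes a known propensity and an autoregression for $R_t$. In that setting their composite likelihood equals the Poisson likelihood of the incidence data up to a constant, so admissions do not enter the estimate of $R_t$. Under-reporting is examined only by simulation. Their motivating question thus remains: can admissions correct for case reporting whose mechanism is unknown?

This study answers that question, with no parametric model for transmission, for reporting or for the delay. We show that:

1. the reported counts identify the law of the hidden epidemic (Theorem 1);
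2. one real-time estimator does asymptotically as well as an analyst who knows the true $R_t$ and picks the best sliding-window rule afterwards (Theorem 2);
3. both series are needed, and our condition on the propensity is necessary as well as sufficient (Theorem 3);
4. under exogenous ascertainment, estimation at rate $T^{-1/2}$ is possible from $T$ days of data (Theorem 4).

Several ingredients have precedents. Identification from two independent noisy measurements goes back to Kotlarski (1967); see Capitao-Miniconi et al. (2024) for recent results and Royle (2004) for repeated binomial counts. Our two series are not replicates, because one passes through an unknown delay and the error in the other depends on the signal. Lemma 1 is an instance of identification at infinity (Chamberlain, 1986). We pass from infections to $R_t$ by the Poisson identity behind Robbins' (1956) formula, and the proof of Theorem 4 begins with the cross-spectral phase argument of Anderson and Deistler (1984). The hindsight benchmark comes from universal filtering, where it is attained when the noise channel is known (Weissman et al., 2007) and is generally unattainable when it is not (Gemelos et al., 2006). We show that a second series makes it attainable under unknown noise with memory.

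## 2. Methods

### 2.1 Model and Notations

Days are indexed by $t\in\mathbb Z$, and observation starts on day 1. Let $I_t$ be the number of new infections and $C_t$ the number of them reported as cases. As in the data analysis of Shi et al. (2024), case reports set the clock, so reporting delays in $C_t$ are not modeled. Fix an integer $\eta\ge1$ and a known infectiousness function $\omega_1,\dots,\omega_\eta\ge0$ with sum one. Put

$$\Lambda_t=1+\sum_{s=1}^{\eta}\omega_sI_{t-s},\qquad \lambda_t=R_t\Lambda_t .$$

The added 1 represents infectious pressure from outside and prevents extinction. For a filtration $(\mathcal F_t)$ to which $(I_t,C_t)$ is adapted, we assume

$$I_t\mid\mathcal F_{t-1}\sim\text{Poisson}(\lambda_t),\qquad C_t\mid \mathcal F_{t-1},I_t\sim\text{Binomial}(I_t,U_t).\tag{2.1}$$

Here $R_t$ and the ascertainment probability $U_t$ are arbitrary $\mathcal F_{t-1}$-measurable variables. They may jump, follow weekly cycles, share hidden causes, and depend on past infections and case reports. Since $R_t$ may be random, infection counts may be overdispersed.

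Admissions follow the multinomial scheme of Shi et al. (2024), to which we add imperfect recording. Let $\tilde\omega_0,\dots,\tilde\omega_\eta\ge 0$ be the unknown hospitalization propensity and $V=(V_t)$ a process of recording probabilities. Given $\mathcal F_\infty$ and $V$, individuals behave independently, and

$$\mathbb P(\text{a person infected on day }t\text{ is recorded as admitted on day }t+s\mid\mathcal F_\infty,V)=\tilde\omega_sV_{t+s}.\tag{2.2}$$

Each person is admitted at most once. Let $Y_t$ be the number of admissions recorded on day $t$. Only $(C_t,Y_t)$ is observed.

**Condition 1 (Boundedness).** For a known $K\ge4$, we have $K^{-1}\le\lambda_t\le K$, and $U_t$, $V_t$ and $\sum_s\tilde\omega_s$ lie in $[K^{-1},1]$.

**Condition 2 (Exogenous hospital recording).** $V$ is stationary and independent of $\mathcal F_\infty$.

**Condition 3 (Invertible propensity).** The polynomial $\tilde\omega(z)=\sum_s\tilde\omega_sz^s$ has no zero with $|z|=1$.

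The constant $K$ may be as large as the population size. Accurate hospital data correspond to $V\equiv1$. Condition 3 holds for Lebesgue-almost every propensity. By the Eneström–Kakeya theorem, it also holds whenever the propensity decreases strictly from $s=0$ until it reaches zero.

The counts depend on $\tilde\omega$ and $V$ only through

$$b_s=\tilde\omega_s\,\mathbb EV_0,\qquad V^\circ_t=V_t/\mathbb EV_0 .$$

Thus $b_s$ is the probability that an infection produces a recorded admission $s$ days later.

### 2.2 Identification from the Reported Counts

Write $(x)_k=x(x-1)\cdots(x-k+1)$. For a tuple of days $\mathbf t=(t_1,\dots,t_n)$ in which day $r$ occurs $k_r(\mathbf t)$ times, set

$$I[\mathbf t]=\prod_r (I_r)_{k_r(\mathbf t)} .$$

This counts ordered $n$-tuples of distinct people whose $i$th member was infected on day $t_i$. Define $C[\mathbf t]$ and $Y[\mathbf t]$ in the same way. Let $v(\mathbf t)=\mathbb E\prod_iV^\circ_{t_i}$, and for $\mathbf j\in\{0,\dots,\eta\}^n$ let $b_{\mathbf j}=\prod_ib_{j_i}$.

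A very large case count is explained almost entirely by infections that were reported. The admissions that follow it therefore reveal the hospital mechanism, whatever the case reporting mechanism is.

**Lemma 1.** *Under Conditions 1 and 2, for every $\mathbf s\in\mathbb Z^n$,*

$$\mathbb E(Y[\mathbf s]\mid\mathcal F_\infty)=v(\mathbf s)\sum_{\mathbf j}b_{\mathbf j}\,I[\mathbf s-\mathbf j].\tag{2.3}$$

*Moreover, for every finite set of days $\mathcal A$,*

$$\lim_{k\to\infty}k^{-n}\,\mathbb E\big(Y[\mathbf s]\mid C_r=k\text{ for all }r\in\mathcal A\big)=v(\mathbf s)\prod_{i=1}^n\ \sum_{j:\,s_i-j\in\mathcal A}b_j .\tag{2.4}$$

**Theorem 1 (Identification).** *Suppose two models satisfy Conditions 1 and 2 and give the same law to $(C_t,Y_t)_{t\in\mathbb Z}$. Then they have the same $b$ and the same law of $V^\circ$. If one of them satisfies Condition 3, they also have*

*(a) the same law of $(I_t,C_t,Y_t)_{t\in\mathbb Z}$, and*

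*(b) for every $t$, the same joint law of $R_t$ and $(C_r,Y_r)_{r\le t}$.*

Part (a) includes the absolute level of infections, although no serosurvey or record linkage is available. Its proof does not use $\omega$, and it is unchanged if observed $\mathcal F_\infty$-measurable risk factors are appended to $C$. Within this class of models, a regression coefficient or infectiousness function that is identifiable from exact incidence data is therefore identifiable from the two misreported series.

## 3. Inference

### 3.1 Estimation

Let $\ell:[0,K]^2\to[0,1]$ be a continuous loss that is convex in its second argument. Rescaled squared error is one example, and the quantile losses used for interval limits are others. Write $X^w_t=(C_r,Y_r)_{t-w\le r\le t}$. A *sliding-window rule* estimates $R_t$ by $f(X_t^w)$, for some $w$ and some function $f$ with values in $[0,K]$.

List as $f_1,f_2,\dots$ all rules that take rational values and vanish outside a finite set. We allow repetitions, so that $f_i$ can be assumed to have $w<i$, and we abbreviate its value on day $t$ by $f_i(X_t)$. For a block $B$ of $n$ consecutive days, the realized loss of a rule is

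$$L_B(f)=\frac1n\sum_{t\in B}\ell\{R_t,f(X_t)\}.$$

This loss cannot be computed, because $R_t$ is never revealed. We estimate it by fitting a stationary model to the block, even though the true model need not be stationary.

Let $\mathcal M$ be the set of stationary laws of $\xi=(\lambda_t,U_t,V_t,I_t,C_t,Y_t)_{t\in\mathbb Z}$ that satisfy (2.1), (2.2) and Conditions 1 and 2 for some propensity. For $Q\in\mathcal M$, let $Q_w$ be the law of $X_0^w$ and put $L_Q(f)=\mathbb E_Q\,\ell\{R_0,f(X_0)\}$. If $B$ starts on or after day $n$, let $\hat P_{B,w}$ be the empirical law of $X^w_t$ over $t\in B$, and define

$$d_B(Q)=\sum_{w<n}2^{-w}\|Q_w-\hat P_{B,w}\|_1 .$$

Let $\hat Q_B$ be the first element of a fixed countable weakly dense subset of $\mathcal M$ that comes within $1/n$ of $\inf_{\mathcal M}d_B$.

Let $\alpha(h)$ be the strong mixing coefficients of $V$. Denote by $\mathcal C_m$ the class of models, stationary or not, that satisfy Conditions 1 and 2 together with

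$$\min_{|z|=1}|\tilde\omega(z)|\ge1/m,\qquad \alpha(h)\le mh^{-1/m}\quad(h\ge1).$$

Define

$$\varepsilon_m(n)=\sup_{\mathcal C_m}\ \sup_{B}\ \mathbb E\max_{i\le m}|L_{\hat Q_B}(f_i)-L_B(f_i)|,\qquad J_n=\max\{m\le n:\varepsilon_m(n)\le1/m\},\tag{3.1}$$

where $B$ ranges over the blocks of length $n$ just described. The numbers $J_n$ do not depend on the true model.

**Algorithm 1. Real-time estimation of $R_t$.** For epochs $n=1,2,\dots$:

1. Divide the next $n^2$ days into $n$ blocks of $n$ days. Set $S_i=0$ for $i\le J_n$.
2. At the start of each block $B$, set $\pi_i\propto\exp(-S_i/\sqrt n)$ with $\sum_{i\le J_n}\pi_i=1$.
3. On each day $t\in B$, report $\hat R_t=\sum_{i\le J_n}\pi_if_i(X_t)$.
4. At the end of $B$, compute $\hat Q_B$ and add $L_{\hat Q_B}(f_i)$ to each $S_i$.

When ascertainment is exogenous, we can use a moment estimator instead. Let $\mathcal M_0\subset\mathcal M$ consist of the laws under which $U$ is independent of $(\lambda,I)$ and, given $(\lambda,I,U)$, the $C_t$ are independent $\text{Binomial}(I_t,U_t)$. The process $U$ may still have any serial dependence. Fix $w$, let $W=\{-w-\eta,\dots,0\}$, and consider the observable moments

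$$c(\mathbf t)=\mathbb EC[\mathbf t],\qquad y(\mathbf t)=\mathbb EY[\mathbf t],\qquad a(\mathbf t,s)=\mathbb E(C[\mathbf t]Y_s).$$

The distance between two such arrays is

$$\Delta=\sum_{n\ge0}(n!)^{-3/4}\sum_{\mathbf t\in W^n}\Big\{|c-c'|(\mathbf t)+|y-y'|(\mathbf t)+\sum_{s\in\mathbb Z}\frac{|a-a'|(\mathbf t,s)}{1+s^2}\Big\}.\tag{3.2}$$

Given $T$ days of data, estimate each moment by averaging over time shifts in $(T/3,2T/3]$, and set the estimate of $a(\mathbf t,s)$ to zero for $|s|>T/3$. Let $\tilde Q_T$ be the first element of a fixed countable $\Delta$-dense subset of $\mathcal M_0$ that minimizes the distance to these estimates to within $1/T$.

### 3.2 Asymptotic Properties

An arbitrary sequence $R_t$ cannot be estimated with vanishing error, so we compare $\hat R_t$ with the best that a rule could have done. We require only mild mixing of hospital recording. All proofs are in the Supplementary Materials.

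**Condition 4 (Mixing).** $\alpha(h)=O(h^{-\gamma})$ for some $\gamma>0$.

**Lemma 2.** *For every $m$, $\varepsilon_m(n)\to0$ as $n\to\infty$. Hence $J_n\to\infty$.*

**Theorem 2 (Universal real-time optimality).** *Under Conditions 1–4, the estimator of Algorithm 1 satisfies, for every $w$,*

$$\mathbb E\Big[\frac1T\sum_{t=1}^T\ell(R_t,\hat R_t)-\inf_f\frac1T\sum_{t=1}^T\ell\{R_t,f(X^w_t)\}\Big]^+\longrightarrow0\qquad(T\to\infty).\tag{3.3}$$

*The convergence is uniform over each class $\mathcal C_m$. If $\xi$ is stationary, then*

$$\frac1T\sum_{t=1}^T\mathbb E\,\ell(R_t,\hat R_t)\longrightarrow\inf_g\mathbb E\,\ell\big[R_0,g\{(C_r,Y_r)_{r\le0}\}\big],\tag{3.4}$$

*where $g$ ranges over all measurable functions with values in $[0,K]$.*

The infimum in (3.3) is inside the expectation, so the competing rule may be tuned to the realized values of $R_t$. The competitors include the estimator of Cori et al. (2013) with any fixed window, and every finite-window correction built from the true propensity and the true reporting laws, each truncated to $[0,K]$. The right side of (3.4) is the risk of an analyst who knows the entire model and has an infinite past of data.

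**Theorem 3 (Necessity).** *Let $\ell$ be rescaled squared error.*

*(a) No real-time estimator based on $C$ alone satisfies (3.3) for all $w$ and all models obeying Conditions 1–4, even against rules that use $C$ alone.*

*(b) The same is true with $Y$ in place of $C$, even if $V\equiv1$.*

*(c) Let $\tilde\omega$ be any propensity allowed by Condition 1 that violates Condition 3. No real-time estimator satisfies (3.3) for all $w$ and all models with this propensity, even if $\tilde\omega$ is known and $V\equiv1$.*

Theorem 2 gives no rate, and its identification step uses rare large counts. Under exogenous ascertainment, moments can take the place of that step.

**Condition 5 (Nondegeneracy).** The polynomials $\tilde\omega(z)$ and $z^\eta\tilde\omega(1/z)$ have no common zero. For some $r$ with $0<|r|\le w$,

$$\frac{\mathbb E\{I_0(I_0-1)I_r\}}{\mathbb E\{I_0(I_0-1)\}}\ne\frac{\mathbb E(I_0I_r)}{\mathbb EI_0}.$$

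**Condition 6 (Summable correlations).** The maximal correlation ($\rho$-mixing) coefficients of $(C_t,Y_t)$ are summable.

The first part of Condition 5 implies Condition 3, and it too holds for almost every propensity and for every strictly decreasing one. The second part holds, for example, if $\mathbb E(I_r\mid I_0)$ is strictly increasing in $I_0$.

**Theorem 4 (Parametric rate).** *Let the true law $Q\in\mathcal M_0$ satisfy Conditions 5 and 6. Each of the following has expectation $O(T^{-1/2})$:*

*(a) the $\ell_1$ distance between the values of $b$ under $\tilde Q_T$ and $Q$;*

*(b) the total variation distance between the laws of $(I_r,C_r,Y_r)_{-w\le r\le0}$ under $\tilde Q_T$ and $Q$;*

*(c) the excess mean squared error, under $Q$, of the rule $x\mapsto\mathbb E_{\tilde Q_T}(R_0\mid X_0^w=x)$ over the optimal rule $\mathbb E_Q(R_0\mid X_0^w)$.*

The laws of the epidemic and of both reporting processes are nonparametric here, yet the rate is the parametric one. The proof also gives an elementary estimator of the shape of the propensity. With $\Gamma(h)=\operatorname{Cov}(C_0,Y_h)$, the vector $b$ spans the null space of the matrix

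$$G_{hj}=\Gamma(j+h)-\Gamma(j-h),\qquad 1\le h\le\eta,\quad0\le j\le\eta.\tag{3.5}$$

This requires only sample covariances of the two reported series.

## 4. Discussion

Adding admissions to a TSI model changes what can be learned. From one misreported series, optimal estimation of $R_t$ requires knowledge of the reporting process. From two, that knowledge is asymptotically unnecessary, even when case ascertainment responds to the epidemic and the admission delay is unknown.

These results describe what the data permit, and they do not yet provide software. Both estimators minimize over infinite-dimensional classes, the sequence $J_n$ is not explicit, and the constants in our proof of Theorem 4 grow rapidly with $K$ and $w$. We have not studied finite-sample performance. Equation (3.5) is the part most ready for use.

Two assumptions deserve attention in applications. First, (2.2) gives reported and unreported infections the same propensity. Suppose instead that unreported infections have propensity $\zeta\tilde\omega$ for a known $\zeta\in(0,1]$. Theorem 1(a) then applies to the counts $C_t+\text{Binomial}(I_t-C_t,\zeta)$, and the thinning can be undone through factorial moments, so the law of infections remains identified. For $\zeta=0$, admissions describe only reported cases, and the obstruction in Theorem 3(a) returns. Second, transmission may react to case reports but not to the realized admissions. Such feedback, an unknown $\zeta$, and the optimal rate in Theorem 2 are left open.

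## Supplementary Materials

We use two elementary facts. Conditioning successively on $\mathcal F_{r-1}$, starting from the latest day, gives

$$K^{-n}\le M(\mathbf t):=\mathbb EI[\mathbf t]\le K^n,\qquad\mathbf t\in\mathbb Z^n.\tag{S.1}$$

Next, let $P$ be a finite measure on $\mathbb N^W$, with $W$ finite, whose factorial moments $m$ grow at most exponentially in their order. Expanding the generating function gives, in multi-index notation,

$$P(x)=\sum_{k\ge x}\frac{(-1)^{|k-x|}\,m(k)}{x!\,(k-x)!}.$$

Since $\sum_{x\le k}1/\{x!(k-x)!\}=2^{|k|}/k!$, two such measures satisfy

$$\sum_x(1+|x|)\,|P-P'|(x)\le\sum_{n\ge0}\frac{(n+1)2^n}{n!}\sum_{\mathbf t\in W^n}|m-m'|(\mathbf t).\tag{S.2}$$

In particular, the factorial moments determine $P$.

### Proof of Lemma 1

Take distinct people infected on days $s_1-j_1,\dots,s_n-j_n$. Given $\mathcal F_\infty$ and $V$, the probability that they are recorded on days $s_1,\dots,s_n$ is $b_{\mathbf j}\prod_iV^\circ_{s_i}$. Summing over such tuples and averaging over $V$ gives (2.3).

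For (2.4), let $\mathcal E_k=\{C_r=k\text{ for all }r\in\mathcal A\}$ and $N_r=I_r-k\mathbf 1(r\in\mathcal A)$. Given $\mathcal F_{r-1}$, the variables $C_r$ and $I_r-C_r$ are independent Poisson, with means $\lambda_rU_r\in[K^{-2},K]$ and $\lambda_r(1-U_r)\le K$. Hence

$$e^{-K}K^{-2k}/k!\le\mathbb P(C_r=k\mid\mathcal F_{r-1})\le K^k/k!.$$

A Poisson variable with mean at most $K$ is at least $m$ with probability at most $K^m/m!$. Successive conditioning therefore gives, for any day $r$,

$$\mathbb P(\mathcal E_k)\ge(e^{-K}K^{-2k}/k!)^{|\mathcal A|},\qquad\mathbb P(\mathcal E_k,\,N_r\ge m)\le(K^k/k!)^{|\mathcal A|}K^m/m!.$$

Thus

$$\mathbb P(N_r\ge m\mid\mathcal E_k)\le(e^KK^{3k})^{|\mathcal A|}K^m/m!.$$

For any $\epsilon>0$ and $p\ge1$, the right side, multiplied by $m^p$ and summed over $m\ge\epsilon k$, tends to zero. Since $N_r\ge0$ on $\mathcal E_k$, all conditional moments of $N_r/k$ tend to zero. By Hölder's inequality,

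$$k^{-n}\,\mathbb E(I[\mathbf t]\mid\mathcal E_k)\to\mathbf 1(t_1,\dots,t_n\in\mathcal A).$$

As $\mathcal E_k\in\mathcal F_\infty$, substitution in (2.3) proves (2.4). ∎

### Proof of Theorem 1

With $\mathcal A=\{0\}$ and $n=1$, the limit in (2.4) is $b_s$. With $\mathcal A$ containing every day $s_i-j$, it is $v(\mathbf s)(\sum_jb_j)^n$. So the observed law determines $b$ and all moments of the bounded process $V^\circ$, and hence the law of $V^\circ$. In particular, Condition 3 holds for both models if it holds for one.

(a) Let $g$ be the indicator of an event depending on finitely many $C_r$, and put $m_g(\mathbf t)=\mathbb E(gI[\mathbf t])$. By (S.1), $0\le m_g\le K^n$ on $\mathbb Z^n$. By (2.3),

$$\mathbb E(gY[\mathbf s])/v(\mathbf s)=\sum_{\mathbf j}b_{\mathbf j}\,m_g(\mathbf s-\mathbf j),$$

and the left side is determined. Under Condition 3, $1/\sum_jb_jz^j$ has an absolutely summable Laurent expansion on the unit circle. Convolving with its coefficients in each of the $n$ coordinates recovers the bounded array $m_g$. By (S.2), the finite-dimensional laws of $(I,C)$ are determined. By (2.2), the conditional law of $Y$ given $(I,C)$ depends only on $b$ and the law of $V^\circ$.

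(b) Let $F$ be a bounded function of finitely many $(C_r,Y_r)$ with $r\le t$, and write $D_t=I_t-C_t$. By (2.2), $\mathbb E(F\mid\mathcal F_\infty)$ is a function of $(C_t,D_t)$ and of finitely many earlier $(I_r,C_r)$. Call it $\phi(C_t,D_t)$, suppressing the earlier variables. The function $\phi$ depends only on $b$ and the law of $V^\circ$.

If $N$ is Poisson with mean $\mu$, then $\mu^j\,\mathbb Eh(N)=\mathbb E\{(N)_jh(N-j)\}$. Expand $\lambda_t^n=\{\lambda_tU_t+\lambda_t(1-U_t)\}^n$ and apply this identity to $C_t$ and $D_t$, given $\mathcal F_{t-1}$:

$$\mathbb E(R_t^nF)=\sum_{j=0}^n\binom nj\,\mathbb E\big\{\Lambda_t^{-n}(C_t)_j(D_t)_{n-j}\,\phi(C_t-j,\,D_t-n+j)\big\}.$$

The right side is determined by (a). Since $0\le R_t\le K$, these moments determine the joint law. ∎

### Proof of Lemma 2

*Step 1: $\mathcal M$ is compact.* Give $([K^{-1},K]\times[K^{-1},1]^2\times\mathbb N^3)^{\mathbb Z}$ the product topology, and give laws on it the weak topology. Let $p(i,c\mid\lambda,U)$ be the probability function in (2.1). Let $\Psi_{\tilde\omega}(y\mid I,V)$ be the conditional probability function of $(Y_r)_{-w\le r\le0}$ under (2.2). A stationary law $Q$ belongs to $\mathcal M$, with propensity $\tilde\omega$, exactly when the following quantities vanish for all $i,c,w,y$:

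1. $\mathbb E_Q[g\,\{\mathbf 1(I_0=i,C_0=c)-p(i,c\mid\lambda_0,U_0)\}]$, for $g$ a function of $(\lambda_r,U_r)_{r\le0}$ and $(I_r,C_r)_{r<0}$;
2. $\mathbb E_Q(gg')-\mathbb E_Qg\,\mathbb E_Qg'$, for $g$ a function of $(\lambda,U,I,C)$ and $g'$ a function of $V$;
3. $\mathbb E_Q[g\,\{\mathbf 1((Y_r)_{-w\le r\le0}=y)-\Psi_{\tilde\omega}(y\mid I,V)\}]$, for $g$ a function of $(\lambda,U,V,I,C)$.

It suffices to use countable determining families of bounded continuous $g$ and $g'$, each depending on finitely many coordinates. Each quantity is then jointly continuous in $(Q,\tilde\omega)$. The propensities form a compact set, so $\mathcal M$ is closed. Every count has mean at most $K$, so $\mathcal M$ is tight and hence compact.

*Step 2: blocks approach $\mathcal M$.* Take any sequence of models in $\mathcal C_m$ and of blocks $B$ with lengths $n\to\infty$. Let

$$Q^{(n)}=\frac1n\sum_{t\in B}\delta_{\tau^t\xi},$$

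where $\tau$ is the shift. The mean measures are tight, so the random measures $Q^{(n)}$ are tight. Along a subsequence, $(Q^{(n)},\hat Q_B)$ converges in distribution to some $(Q,Q')$ with $Q'\in\mathcal M$, and the propensities converge to some $\tilde\omega$ satisfying Condition 3. The limit $Q$ is almost surely stationary.

Evaluate the three quantities at $Q^{(n)}$ and the propensity of the $n$th model.

- The first is an average of $n$ bounded martingale differences.
- For the second, condition on $\mathcal F_\infty$. The average of $g(\tau^t\xi)\{g'(\tau^tV)-\mathbb Eg'\}$ has mean zero and variance $O\{n^{-1}(1+\sum_{h\le n}\alpha(h))\}$, which tends to zero uniformly over $\mathcal C_m$. The same holds with $g\equiv1$, and together these control the second quantity.
- The third is an average of bounded terms that, given $\mathcal F_\infty$ and $V$, are centered and independent at distances greater than $w+\eta$.

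All three tend to zero in probability. By continuity, $Q$ belongs almost surely to $\mathcal M$, with propensity $\tilde\omega$.

*Step 3: the fitted losses are accurate.* The pseudometric $d(Q,Q')=\sum_{w\ge0}2^{-w}\|Q_w-Q'_w\|_1$ is weakly continuous because the counts are discrete. The definition of $\hat Q_B$ gives

$$d(\hat Q_B,Q^{(n)})\le\inf_{Q''\in\mathcal M}d(Q'',Q^{(n)})+n^{-1}+2^{2-n}.$$

By Step 2, the right side tends to zero in probability, so $d(Q,Q')=0$ almost surely. Both laws are stationary, so they give the same law to $(C,Y)$. Theorem 1(b) yields $L_Q(f_i)=L_{Q'}(f_i)$ for all $i$.

The map $Q\mapsto L_Q(f_i)$ is bounded and continuous, and $L_B(f_i)=L_{Q^{(n)}}(f_i)$. The expectation in (3.1) therefore tends to zero along the subsequence. Since the original sequence was arbitrary, $\varepsilon_m(n)\to0$. ∎

### Proof of Theorem 2

Conditions 3 and 4 place the true model in some $\mathcal C_m$. Consider an epoch $n$ with $J_n\ge m$ and blocks $B_1,\dots,B_n$.

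For $J$ loss sequences with values in $[0,1]$, exponential weighting with learning rate $\beta$ has regret at most $\beta^{-1}\log J+n\beta/8$ over $n$ rounds (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). Apply this to the fitted losses with $\beta=n^{-1/2}$. Convexity of $\ell$ then gives

$$\frac1{n^2}\sum_{t\text{ in epoch }n}\ell(R_t,\hat R_t)\le\min_{i\le J_n}\frac1n\sum_{k=1}^nL_{B_k}(f_i)+e_n,$$

where

$$e_n=\frac{1+\log n}{\sqrt n}+\frac2n\sum_{k=1}^n\max_{i\le J_n}|L_{\hat Q_{B_k}}(f_i)-L_{B_k}(f_i)|.$$

Since $\mathcal C_m\subset\mathcal C_{J_n}$, (3.1) and Lemma 2 give $\mathbb Ee_n\le(1+\log n)/\sqrt n+2/J_n\to0$.

Fix $w$ and $\epsilon>0$. By Markov's inequality, there is a finite set $\mathcal S$ with $\mathbb P(X_t^w\notin\mathcal S)\le\epsilon$ for all $t$ and all models. By uniform continuity of $\ell$, there is a finite subfamily $\mathcal H$ of the $f_i$ such that every rule with window $w$ is matched on $\mathcal S$, to within $\epsilon$ in loss, by a member of $\mathcal H$.

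For large $n$, $\mathcal H\subset\{f_1,\dots,f_{J_n}\}$. Sum the epoch bounds, using the fact that a sum of minima is at most the minimum of the sums. The early epochs contribute $O(1)$ days and the last, incomplete epoch contributes $O(T^{2/3})$ days. The expectation in (3.3) is therefore at most $2\epsilon+o(1)$, uniformly over $\mathcal C_m$. This proves (3.3).

In a stationary model, each term on the left of (3.4) is at least the right side. Sliding-window rules are dense in $L^1$ among the functions $g$, so (3.3) gives the matching upper bound. ∎

### Proof of Theorem 3

Suppose two stationary models A and B give the same law to the available data. Let $g^A_t$ and $g^B_t$ be the conditional means of $R_t$ given the available past, and suppose they differ. Every estimator satisfies

$$\mathbb E(\hat R_t-g^A_t)^2+\mathbb E(\hat R_t-g^B_t)^2\ge\tfrac12\mathbb E(g^A_0-g^B_0)^2>0.$$

The two terms on the left are the excess risks in the two models. So (3.4) fails in one of them, and hence so does (3.3) for some $w$. We construct such a pair for each part, with $V\equiv1$. In (a) and (b), let $Z_t$ be independent and uniform on $\{1/2,1\}$.

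(a) Let $\tilde\omega_0=1$. Take $(\lambda_t,U_t)=(1,Z_t)$ in A and $(Z_t,1)$ in B. In both, the $C_t$ are independent mixed Poisson variables with means $Z_t$. But $\operatorname{Cov}(R_0,C_0)$ is zero in A and equals $\mathbb E(\Lambda_0^{-1})\operatorname{Var}Z_0>0$ in B. Hence $g^A\ne g^B$.

(b) Let $\lambda_t=Z_t$ and $U_t=1$. Take $\tilde\omega_1=1$ in A and $\tilde\omega_0=1$ in B. The law of $Y$ is the same in both. In A,

$$\operatorname{Cov}(R_0,Y_0)=\mathbb EZ_0\operatorname{Cov}(\Lambda_0^{-1},I_{-1})\le0,$$

whereas in B this covariance is positive.

(c) Let $\tilde\omega(e^{i\theta})=0$. Put $Z_t=1+\epsilon\cos(\theta t+\varphi)$, with $\varphi$ uniform on $[0,2\pi)$ and $0<\epsilon\le1/2$. Then $\sum_j\tilde\omega_jZ_{t-j}=\sum_j\tilde\omega_j$. Take $(\lambda_t,U_t)=(1,Z_t/2)$ in A and $(Z_t,1/2)$ in B.

Given $\varphi$, the data are sums of independent Poisson counts of three kinds:

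- people reported on day $t$ and admitted at lag $j$, with mean $Z_t\tilde\omega_j/2$;
- people reported on day $t$ and never admitted, with mean $Z_t(1-\sum_j\tilde\omega_j)/2$;
- unreported people admitted on day $t$, with mean $\sum_j\tilde\omega_j/2$.

These means are the same in both models, so the laws of $(C,Y)$ agree.

The almost sure limit of $n^{-1}\sum_{t=1}^nC_{-t}e^{i\theta t}$ determines $Z$. It therefore suffices to show that $\mathbb E(R_0\mid Z)$ differs between the models. It is constant in A. Using expectations under A, put

$$h_0=\mathbb E\Lambda_0^{-1},\qquad h_s=\mathbb E\frac{\omega_s}{\Lambda_0(\Lambda_0+\omega_s)}\quad(1\le s\le\eta).$$

Since $\Lambda_0\ge1$ and $\sum_s\omega_s=1$, we have $\sum_{s\ge1}h_s<h_0$. Differentiating in the Poisson means shows that, in B,

$$\mathbb E(R_0\mid Z)=h_0+\epsilon\operatorname{Re}\Big\{e^{i\varphi}\Big(h_0-\sum_{s\ge1}h_se^{-i\theta s}\Big)\Big\}+O(\epsilon^2).$$

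The coefficient of $e^{i\varphi}$ is nonzero, so this is not constant for small $\epsilon$. ∎

### Proof of Theorem 4

Below, $A$ denotes a constant that depends only on $Q,K,\eta,w$ and may change between occurrences.

*Step 1: sampling error.* Let $N$ be the total number of infections on a set of $m$ days. By (S.1), $\mathbb E(N)_n\le(mK)^n$, and so

$$\mathbb E(N)_n^2=\sum_j\binom nj^2j!\,\mathbb E(N)_{2n-j}\le4^nn!\,(mK)^{2n}.$$

For $\mathbf t\in W^n$, each of $C[\mathbf t]$, $Y[\mathbf t]$ and $C[\mathbf t]Y_s$ is at most $(N)_n(1+N)=(N)_{n+1}+(n+1)(N)_n$, for a set of days whose size is bounded independently of $n$ and $s$. Their $L^2$ norms are thus at most $A^{n+1}\sqrt{n!}$.

These variables depend on an interval of at most $|W|+|s|$ days, with $s=0$ for the first two. By Condition 6, their sample averages have root mean squared error at most $A^{n+1}\{n!(1+|s|)/T\}^{1/2}$. Also $a(\mathbf t,s)\le(n+K)K^n$, so the lags $|s|>T/3$ contribute $O(1/T)$ to (3.2). Summing in (3.2) and using the triangle inequality gives

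$$\mathbb E\,\Delta(\tilde Q_T,Q)=O(T^{-1/2}).$$

It remains to bound (a)–(c) by $A\delta$ for every $Q'\in\mathcal M_0$, where $\delta=\Delta(Q',Q)$. Those quantities are bounded, so we may assume that $\delta$ is small. Primes refer to $Q'$. We call a quantity indexed by $\mathbf t\in W^n$ *stable* if its values under $Q$ and $Q'$ differ by at most $A^{n+1}(n!)^{3/4}\delta$. The moments $c$ and $y$ are stable by definition. In $\mathcal M_0$, with $u(\mathbf t)=\mathbb E\prod_iU_{t_i}$,

$$c(\mathbf t)=u(\mathbf t)M(\mathbf t)\in[K^{-2n},K^n],\qquad a(\mathbf t,s)=u(\mathbf t)\sum_jb_j\,\mathbb E(I[\mathbf t]I_{s-j}).\tag{S.3}$$

*Step 2: the shape of $b$.* Let $\sigma$ be the autocovariance function of $I$. By (S.3), $\Gamma=(\mathbb EU_0)\,b*\sigma$. For $x\in\mathbb R^{\eta+1}$, define an odd sequence $e$, supported on $[-\eta,\eta]$, through the generating functions

$$e(z)=b(z)x(1/z)-x(z)b(1/z).$$

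Substitution in (3.5) gives $(Gx)_h=(\mathbb EU_0)(\sigma*e)(h)$. In particular $Gb=0$, and likewise $G'b'=0$.

Conversely, suppose $Gx=0$. The odd sequence $\sigma*e$ then vanishes on $[-\eta,\eta]$, so $\operatorname{Var}(\sum_me_mI_m)=0$. If $m$ were the last index with $e_m\ne0$, conditioning on $\mathcal F_{m-1}$ would bound this variance below by $e_m^2/K$. Hence $e=0$. By Condition 5, $b(z)$ divides $x(z)$. The quotient is a polynomial that is invariant under $z\mapsto1/z$, so it is constant. Thus $b$ spans the null space of $G$.

Put $\kappa=\sum_jb_j\in[K^{-2},1]$ and $p=b/\kappa$. The matrix $G$ is injective on vectors with sum zero, and $G(p'-p)=(G-G')p'$. Since $\|G-G'\|\le A\delta$, we obtain $\|p-p'\|_1\le A\delta$.

*Step 3: removing the delay.* For small $\delta$, $p(z)$ and $p'(z)$ are bounded away from zero on a fixed annulus around the unit circle. By Cauchy's estimates, the Laurent coefficients $q_j$ and $q_j'$ of their reciprocals satisfy, for some $\vartheta<1$,

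$$|q_j|+|q_j'|\le A\vartheta^{|j|},\qquad|q_j-q_j'|\le A\delta\vartheta^{|j|}.$$

Let $M(\mathbf t,r)$ denote $M$ with day $r$ appended to $\mathbf t$. From (S.3) and $I[\mathbf t]I_r=I[\mathbf t,r]+k_r(\mathbf t)I[\mathbf t]$,

$$\chi(\mathbf t;r):=\frac1{c(\mathbf t)}\sum_jq_j\,a(\mathbf t,r-j)=\kappa\Big\{\frac{M(\mathbf t,r)}{M(\mathbf t)}+k_r(\mathbf t)\Big\}.\tag{S.4}$$

The exponential decay of $q_j$ absorbs the weights $1+s^2$ in (3.2). Hence $\chi(\mathbf t;r)$ is stable for $r\in W$.

*Step 4: the scale of $b$.* Choose distinct days $i,j\in W$ whose difference $j-i$ is the lag in Condition 5. Use (S.4) to compute $M(i,i,j)/M(i)$ in two ways, appending $i$ and $j$ in either order. Equating the results gives

$$\chi(i;i)\,\chi(i,i;j)-\chi(i;j)\,\chi(i,j;i)=\kappa\,\{\chi(i,i;j)-\chi(i;j)\}.$$

The same identity holds under $Q'$. The factor in braces is nonzero under $Q$ by Condition 5. Therefore $|\kappa-\kappa'|\le A\delta$, and $\|b-b'\|_1\le A\delta$. This proves (a).

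*Step 5: all hidden moments.* By (S.4), the ratio $M(\mathbf t,r)/M(\mathbf t)$ is stable. By (S.1), it is at least $K^{-2n-1}$ under both laws, so its logarithm is stable. Summing these logarithms as the days of $\mathbf t$ are appended one at a time shows that $\log M(\mathbf t)$ is stable. Since $M\le K^n$, so is $M(\mathbf t)$, and hence so is $u=c/M$.

For $\mathbf s\in\{-w,\dots,0\}^n$, (2.3) gives

$$v(\mathbf s)=y(\mathbf s)\Big/\sum_{\mathbf j}b_{\mathbf j}M(\mathbf s-\mathbf j).$$

The denominator is stable and at least $K^{-3n}$. So $v$ is stable too.

*Step 6: the joint law.* Let $P(i)=\mathbb P(I_W=i)$ and $\Pi(x\mid i)=\mathbb P(X_0^w=x\mid I_W=i)$. The series $\sum_nA^{n+1}(n!)^{-1/4}$ converges, so (S.2) gives

$$\sum_i(1+|i|)\,|P-P'|(i)\le A\delta.\tag{S.5}$$

Given $I_W=i$, the case and admission coordinates of $X_0^w$ are independent. Their factorial moments are $u(\mathbf t)\,i[\mathbf t]$ and $v(\mathbf t)\sum_{\mathbf j}b_{\mathbf j}\,i[\mathbf t-\mathbf j]$, respectively. Apply (S.2) to each conditional law, average over $P$, and use (S.1). This gives

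$$\sum_iP(i)\,\|\Pi(\cdot\mid i)-\Pi'(\cdot\mid i)\|_1\le A\delta.\tag{S.6}$$

Together, (S.5) and (S.6) prove (b).

*Step 7: the risk.* Let $\mu(x)=\mathbb P(X_0^w=x)$ and $\nu(x)=\mathbb E\{R_0\mathbf 1(X_0^w=x)\}$. Write $i^+$ for $i$ with its day-0 entry increased by one. The Poisson identity gives

$$(i_0+1)P(i^+)=\mathbb E\{\lambda_0\mathbf 1(I_W=i)\}\le KP(i).$$

Given $I_W$, the window $X_0^w$ is independent of $\lambda_0$. Hence

$$\nu(x)=\sum_i(i_0+1)P(i^+)\,\Pi(x\mid i)/\Lambda_0(i).$$

Since $\Lambda_0\ge1$, (S.5) and (S.6) yield $\|\mu-\mu'\|_1+\|\nu-\nu'\|_1\le A\delta$.

Up to a term that does not involve $f$, the mean squared error of a rule is $\sum_x\{\mu(x)f(x)^2-2\nu(x)f(x)\}$. This expression differs between $Q$ and $Q'$ by at most $A\delta$, uniformly over $0\le f\le K$. The rule that is optimal for $Q'$ therefore has excess risk at most $2A\delta$ under $Q$, which proves (c). ∎
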